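\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exmp}{Example}
\newtheorem{question}{Question}

\def\CC{\mathcal{C}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\df}{def}

\title{Flexible stability of groups with spectral gap is always linear}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the possible rates of flexible stability for groups with property (T). If such a group is flexibly stable in permutations or in the Hilbert-Schmidt norm, then the rate is linear. We also show that for these groups flexible Hilbert-Schmidt stability implies both flexible stability in permutations and Frobenius stability. The proofs need a spectral gap only for finite actions or finite-dimensional representations.
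\end{abstract}

\section{Introduction}

Suppose that a tuple of permutations or of unitary matrices satisfies the relations of a group $G$ up to an error $\delta$. The group is called stable if such a tuple always lies within distance $\varepsilon(\delta)$ of a tuple that satisfies the relations exactly, where $\varepsilon(\delta)\to 0$ as $\delta\to0$, independently of the size of the permutations or matrices. The best possible function $\varepsilon$ is the rate of stability. We measure distances between permutations by the normalized Hamming metric ($P$-stability) and distances between matrices by the normalized Hilbert-Schmidt norm ($HS$-stability).

Becker and Lubotzky \cite{BL} proved that an infinite residually finite group with property (T) is stable in neither sense. They proposed the notion of flexible stability, where the exact solution may live on a slightly larger space. Flexible stability of Kazhdan groups has attracted much attention because of its links with non-sofic and non-hyperlinear groups (\cite{BB}, \cite{Dogon}); see \cite{SLn} for recent progress on arithmetic groups.

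Two basic problems of the theory concern us here. The first is to find which rates occur. A linear rate is the most valuable one, since it corresponds to local testability and to cosystolic expansion (\cite{DM}, \cite{CL}). In general, stability says nothing about the rate. For $\mathbb{Z}^d$, $d\ge2$, the rate of $P$-stability is polynomial but not linear (\cite{BM}), and there are $P$-stable groups with arbitrarily bad quantitative behaviour (\cite{Bradford}). Accordingly, bounds on the rate are usually extracted from a particular proof of stability, as for surface groups in \cite{LLM}.

The second problem is to compare stability in different metrics. Here too the general picture is negative. The group $F_2\times\mathbb{Z}$ is $HS$-stable (\cite{IS}) and is not even very flexibly $P$-stable (\cite{Ioana}), and there are amenable groups that are $HS$-stable but not $P$-stable (\cite{ES}). The group $\mathbb{Z}^2$ is $HS$-stable (\cite{Glebsky}) but is not stable in the Frobenius norm (\cite{DGLT}).

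None of these examples has property (T), and as far as we know both problems were open for Kazhdan groups. We solve the first one for this class and show that both implications which fail above hold in it. It is enough to assume property $(\tau)$ or property (T;FD) of Lubotzky and Zimmer \cite{LZ}. Both follow from property (T), and we recall them in Section 2.3.

\begin{theorem*}[Theorem~\ref{thm_linear}]
A finitely generated, very flexibly $P$-stable group with property $(\tau)$ is flexibly $P$-stable with a linear rate. A finitely generated, very flexibly $HS$-stable group with property {\rm(T;FD)} is flexibly $HS$-stable with a linear rate.
\end{theorem*}

The group is not assumed to be finitely presented. It is a part of the conclusion that one finite set of relations controls the distance to an exact solution at all scales. A linear estimate stays meaningful when the error is concentrated on a bounded number of points or dimensions. This lets us pass from the normalized norm to the unnormalized one.

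\begin{theorem*}[Theorem~\ref{thm_frob}, Theorem~\ref{thm_HSP}]
A finitely generated, very flexibly $HS$-stable group with property {\rm(T;FD)} is Frobenius stable and flexibly $P$-stable, in both cases with a linear rate.
\end{theorem*}

We also obtain high-dimensional expanders from a purely qualitative hypothesis.

\begin{theorem*}[Theorem~\ref{thm_cosyst}]
If a finitely presented group with property $(\tau)$ is very flexibly $P$-stable, then the connected finite covers of its presentation complex are cosystolic expanders over $\mathbb{F}_2$.
\end{theorem*}

These theorems do not decide whether a given group is stable. They take any proof of stability, however ineffective, and upgrade its conclusion.

The idea of the main proof is the following. Suppose that an almost action is $D$ changes away from a genuine action and violates far fewer than $D$ relations. We show that, after far fewer than $D$ changes, it splits into a genuine action and an almost action on $O(D)$ points. Qualitative stability repairs the second piece at a cost that is small compared to $D$. So $D$ was not the distance to the nearest genuine action.

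The closest earlier result known to us is due to Bader and Sauer \cite{BS}. They deduce from property (T) a linear isoperimetric inequality for integer-valued $1$-cochains on finite covers. Their argument goes through real coefficients and does not apply to permutations or unitaries. Several of our tools are borrowed. Applying a spectral gap to almost intertwiners goes back to \cite{BL}, and the passage from very flexible to flexible stability is known (\cite{Ioana}, \cite{ISW}, \cite{Dogon}). Kun and Thom \cite{KT} improve almost intertwiners by averaging and rounding. The parallel treatment of the two metrics, and the device of applying stability to a restriction to a non-invariant subobject, are as in the work of Gerasimova and Shchepin \cite{GS}.

\section{Preliminaries}

Throughout the paper $S$ is a non-empty finite set, $F$ is the free group on $S$, and $G=F/N$. The word length of $g\in F$ is denoted by $|g|$.

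\subsection{Models and operators between them}

The letter $\CC$ stands for either $P$ or $HS$. An \emph{object} is a finite set in the case $P$ and a finite-dimensional complex Hilbert space in the case $HS$. Its cardinality or dimension is denoted by $|X|$, and we allow $|X|=0$. We write $\Aut(X)$ for the symmetric or unitary group of $X$, and $X\sqcup Y$ for the disjoint union or orthogonal sum.

We identify a finite set $X$ with the standard basis of $\ell^2(X)$, so that maps become matrices. Subobjects then correspond to orthogonal projections, which in the case $P$ are diagonal. All norms are \emph{unnormalized}:
$$\|T\|^2=\Tr(T^*T),\qquad \|1_X\|^2=|X|.$$

A \emph{contraction} $T\colon X\to Y$ is a partially defined injective map in the case $P$, and an operator with $\|T\|_{op}\le1$ in the case $HS$. Products and adjoints of contractions are contractions. An \emph{embedding} is a contraction $j$ with $j^*j=1_X$.

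A \emph{model} on $X$ is a homomorphism $\varphi\colon F\to\Aut(X)$. It is \emph{genuine} if it is trivial on $N$. For a finite set $R\subset N$ we put
$$\df_R(\varphi)=\sum_{r\in R}\|\varphi(r)-1_X\|^2 .$$

If $\varphi$ and $\psi$ are models on $X$ and $Y$, then $F$ acts unitarily on the space of all operators $T\colon X\to Y$. We define this action and the \emph{energy} of $T$ by
$$g\cdot T=\psi(g)T\varphi(g)^{-1},\qquad E(T)=\sum_{s\in S}\|s\cdot T-T\|^2 .$$
Clearly $E(T^*)=E(T)$ and $E(T+T')\le 2E(T)+2E(T')$. We also have
\begin{equation}\label{eq_basic}
E(T)\le 4|S|\,\|T\|^2,\qquad \|g\cdot T-T\|^2\le |g|^2E(T).
\end{equation}
If $U$ and $T$ are composable operators of operator norm at most $1$, then $g\cdot(UT)=(g\cdot U)(g\cdot T)$ gives
\begin{equation}\label{eq_product}
\|g\cdot(UT)-UT\|\le\|g\cdot U-U\|+\|g\cdot T-T\|,\qquad E(UT)\le 2E(U)+2E(T).
\end{equation}

\begin{lemma}\label{lem_complete}
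If $T\colon X\to Y$ is a contraction and $|X|\le|Y|$, then there is an embedding $j\colon X\to Y$ with $\|j-T\|^2\le|X|-\|T\|^2$.
\end{lemma}
\begin{proof}
In the case $P$ extend $T$ to an injection. In the case $HS$ write $T=j(T^*T)^{1/2}$ with an isometry $j$. The singular values $\sigma$ of $T$ lie in $[0,1]$, so $\|j-T\|^2=\sum(1-\sigma)^2\le\sum(1-\sigma^2)$.
\end{proof}

The next lemma restricts a model to a subobject that is only almost invariant.

\begin{lemma}\label{lem_restrict}
Let $\varphi$ be a model on $X$, let $i\colon X'\to X$ be an embedding and let $p=ii^*$. There is a model $\varphi'$ on $X'$ such that $E(i)\le 2E(p)$ and, for every finite $R\subset N$,
$$\df_R(\varphi')\le 2\df_R(\varphi)+4\ell(R)E(p),\qquad\text{where }\ \ell(R)=\sum_{r\in R}|r|^2.$$
\end{lemma}
\begin{proof}
For $s\in S$ consider the contraction $A_s=i^*\varphi(s)i$ and put
$$a_s=|X'|-\|A_s\|^2=\|(1-p)\varphi(s)i\|^2 .$$
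Since $(1-p)\varphi(s)i=(1-p)(\varphi(s)p-p\varphi(s))i$, we have $a_s\le\|s\cdot p-p\|^2$. Lemma~\ref{lem_complete} gives $\varphi'(s)\in\Aut(X')$ with $\|\varphi'(s)-A_s\|^2\le a_s$. Then
$$\|\varphi(s)i-i\varphi'(s)\|^2=a_s+\|A_s-\varphi'(s)\|^2\le 2a_s,$$
so $E(i)\le2E(p)$. For $r\in R$ we have $\|\varphi'(r)-1\|\le\|r\cdot i-i\|+\|\varphi(r)-1\|$. It remains to square this inequality and use (\ref{eq_basic}).
\end{proof}

\subsection{Flexible stability}

\begin{definition}\label{def_stable}
The group $G$ is very flexibly $\CC$-stable if for every $\varepsilon>0$ there are $\delta>0$ and a finite set $R\subset N$ with the following property. For every model $\varphi$ on $X$ with $\df_R(\varphi)\le\delta|X|$ there are a genuine model on an object $Y$ and an embedding $j\colon X\to Y$ with $E(j)\le\varepsilon|X|$.

The group is flexibly $\CC$-stable if, in addition, one can arrange that $|Y|\le(1+\varepsilon)|X|$.
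\end{definition}

This agrees with the usual definitions. In the case $P$, $\df_R(\varphi)$ is twice the number of pairs $(r,x)$ with $\varphi(r)x\ne x$, and $E(j)$ is twice the number of pairs $(s,x)$ with $\psi(s)j(x)\ne j(\varphi(s)x)$. In the case $HS$ one usually compares $\varphi(s)$ with the corner $j^*\psi(s)j$. This leads to the same notion, because
$$\|\varphi(s)-j^*\psi(s)j\|^2\le\|s\cdot j-j\|^2\le 2\,|X|^{1/2}\,\|\varphi(s)-j^*\psi(s)j\| .$$

\begin{definition}\label{def_linear}
The group $G$ is flexibly $\CC$-stable with a linear rate if there are $C>0$ and a finite set $R\subset N$ with the following property. For every model $\varphi$ on $X$ there are a genuine model on an object $Y$ and an embedding $j\colon X\to Y$ with
$$E(j)+|Y|-|X|\le C\df_R(\varphi).$$
\end{definition}

After normalization this says that an error $\delta$ can be corrected by a change of size $O(\delta)$. The space grows by a factor $1+O(\delta)$ in the case $P$ and by a factor $1+O(\delta^2)$ in the case $HS$. If $G$ is finitely presented, then $R$ can be replaced by any finite set of defining relations, at the cost of changing $C$. Indeed, each element of $R$ is a product of conjugates of these relations and their inverses.

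\subsection{Spectral gap}

\begin{definition}\label{def_gap}
The group $G$ has a $\CC$-gap if there is $\kappa\in(0,1]$ such that, for every genuine model $\psi$ and every vector $\xi$ of the underlying Hilbert space,
$$\kappa\,\|\xi-\xi^G\|^2\le\sum_{s\in S}\|\psi(s)\xi-\xi\|^2 .$$
Here $\xi^G$ is the orthogonal projection of $\xi$ onto the invariant vectors.
\end{definition}

A $P$-gap is property $(\tau)$ and an $HS$-gap is property (T;FD). Property (T) implies (T;FD), which implies $(\tau)$.

If the models on $X$ and $Y$ are both genuine, then the action on operators $X\to Y$ is again a genuine model, on $Y\times X$ or on $Y\otimes\overline{X}$. So in this case a $\CC$-gap gives
\begin{equation}\label{eq_gap}
\|g\cdot T-T\|^2\le4\|T-T^G\|^2\le\frac4\kappa E(T)\qquad\text{for all } g\in F .
\end{equation}

\begin{lemma}\label{lem_invariant}
Assume that $G$ has a $\CC$-gap. Let $\psi$ be a genuine model on $Y$ and let $q$ be the projection onto a subobject. Then there is an invariant subobject whose projection $q'$ satisfies $\|q-q'\|^2\le\frac4\kappa E(q)$.
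\end{lemma}
\begin{proof}
The operator $a=q^G$ is the average of $q$ over the closure of $\psi(F)$. It is self-adjoint and invariant, and it is diagonal in the case $P$. Let $q'$ be its spectral projection for the interval $(\frac12,\infty)$. For any projection $e$ we have $\|a-e\|^2=\|a\|^2+\Tr(e(1-2a))$, and this is minimal for $e=q'$. Hence $\|q-q'\|\le2\|q-a\|$, and (\ref{eq_gap}) applies.
\end{proof}

\subsection{The distance to genuine models}

For a contraction $T\colon X\to Y$ between two models we define its \emph{cost}
$$c(T)=\bigl(|X|-\|T\|^2\bigr)+\bigl(|Y|-\|T\|^2\bigr)+E(T).$$
All three summands are non-negative. For an embedding, $c(j)=E(j)+|Y|-|X|$. For a model $\varphi$ on $X$, let $D(\varphi)$ be the infimum of $c(T)$ over all genuine models and all contractions $T$ from $X$ to them. Taking $|Y|=0$ shows that $D(\varphi)\le|X|$. If $\psi$ is genuine, then $D(\psi\sqcup\varphi)\le D(\varphi)$.

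\begin{lemma}\label{lem_distance}
Let $\varphi$ be a model on $X$.
\begin{enumerate}
\item If $T$ is a contraction from $X$ to any model $\varphi_1$, then $D(\varphi)\le 2c(T)+2D(\varphi_1)$.
\item If $T$ is a contraction from $X$ to a genuine model, then there is an embedding $j$ of $X$ into a genuine model with $c(j)\le8|S|\,c(T)$.
\item If $G$ has a $\CC$-gap and $j$ is an embedding of $X$ into a genuine model of any size, then $D(\varphi)\le\frac{17}{\kappa}E(j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For contractions $T\colon X\to Y$ and $U\colon Y\to Z$ we have
$$|X|-\|UT\|^2=|X|-\|T\|^2+\Tr\bigl(T^*(1-U^*U)T\bigr)\le\bigl(|X|-\|T\|^2\bigr)+\bigl(|Y|-\|U\|^2\bigr).$$
Together with the same inequality for the adjoints and (\ref{eq_product}), this gives $c(UT)\le2c(T)+2c(U)$.

(2) Let $Y$ be the target of $T$. Add a trivial summand to obtain a genuine model on an object $Y_1$ of size $\max(|X|,|Y|)$. This does not change $E(T)$, and $|Y_1|-|X|\le|Y|-\|T\|^2$. For the embedding $j\colon X\to Y_1$ from Lemma~\ref{lem_complete}, inequality (\ref{eq_basic}) gives $E(j)\le2E(T)+8|S|(|X|-\|T\|^2)$.

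(3) The projection $q=jj^*$ has $E(q)\le4E(j)$. Let $q'$ be given by Lemma~\ref{lem_invariant}, and regard $T=q'j$ as a contraction to the range of $q'$. Then $E(T)\le E(j)$, and
$$c(T)=\Tr q+\Tr q'-2\Tr(qq')+E(T)=\|q-q'\|^2+E(T)\le\Bigl(\frac{16}\kappa+1\Bigr)E(j).\qedhere$$
\end{proof}

\begin{cor}\label{cor_additive}
Assume that $G$ has a $\CC$-gap and is very flexibly $\CC$-stable. Then for every $\varepsilon>0$ there are $C_0>0$ and a finite set $R_0\subset N$ such that every model $\varphi$ on any object $X$ satisfies
$$D(\varphi)\le\varepsilon|X|+C_0\df_{R_0}(\varphi).$$
\end{cor}
\begin{proof}
Take $\delta$ and $R_0$ from Definition~\ref{def_stable} for $\kappa\varepsilon/17$. If $\df_{R_0}(\varphi)\le\delta|X|$, apply Lemma~\ref{lem_distance}(3). Otherwise $D(\varphi)\le|X|\le\delta^{-1}\df_{R_0}(\varphi)$.
\end{proof}

Our task is to remove the term $\varepsilon|X|$ from this inequality.

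\section{Improving almost intertwiners}

\subsection{The tensor power argument}

By (\ref{eq_gap}), an operator between genuine models that is almost fixed by the generators is almost fixed by all words. We need a version of this in which one model is not genuine and the energy may be tiny compared to $|X|$. Stability cannot be applied directly at such a scale, so we first magnify the energy by passing to a tensor power. This is a finite counterpart of the classical passage from a cocycle $b$ to the positive definite functions $e^{-t\|b\|^2}$ (see \cite[Chapter 2]{BHV}).

\begin{prop}\label{prop_bounded}
Assume that $G$ has a $\CC$-gap and is very flexibly $\CC$-stable, and put $B=150/\kappa$. For every integer $k\ge1$ there are $L>0$ and a finite set $R\subset N$ with the following property. If $\varphi$ is a model on $X$, $\psi$ is a genuine model on $Y$ and $j\colon X\to Y$ is an embedding, then
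$$\|g\cdot j-j\|^2\le B\bigl(E(j)+L\df_R(\varphi)\bigr)\qquad\text{whenever }|g|\le k.$$
\end{prop}

It is essential that $B$ does not depend on $k$.

\begin{proof}
Put $\alpha=\kappa/25$, so that $B=6/\alpha$. Take $\delta$ and $R$ from Definition~\ref{def_stable} for $\varepsilon=\alpha/k^2$, and put $L=\alpha/\delta$.

In the case $HS$ we replace $\varphi,\psi,j$ by their direct sums with the complex conjugates. This doubles both sides of the required inequality. So in both cases we may assume that $n=|X|>0$ and that the numbers
$$z_g=\frac1n\Tr\bigl(j^*(g\cdot j)\bigr),\qquad y_g=\frac1n\Tr\varphi(g)$$
are real. They lie in $[-1,1]$, and
\begin{equation}\label{eq_traces}
\|g\cdot j-j\|^2=2n(1-z_g),\qquad\|\varphi(g)-1\|^2=2n(1-y_g).
\end{equation}

Let $t=\bigl(E(j)+L\df_R(\varphi)\bigr)/n$ and fix $g$ with $|g|\le k$. We must show that $\|g\cdot j-j\|^2\le6tn/\alpha$. If $t=0$, then $j$ is invariant. If $t>\alpha$, the trivial bound $4n$ suffices. Otherwise, let $m$ be the largest odd integer with $mt\le\alpha$. Then $3m\ge m+2>\alpha/t$.

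Let $\Phi,\Psi,J$ be the $m$-th tensor powers of $\varphi,\psi,j$; in the case $P$ these are Cartesian powers. Formulas (\ref{eq_traces}) hold for them with $n^m,z_g^m,y_g^m$ in place of $n,z_g,y_g$. Since $1-z^m\le m(1-z)$ on $[-1,1]$, we get
$$E(J)\le mt\,n^m\le\alpha n^m,\qquad\df_R(\Phi)\le\frac{mt}{L}\,n^m\le\delta n^m .$$
By stability, there is an embedding $I$ of the model $\Phi$ into a genuine model with $E(I)\le\alpha n^m/k^2$. By (\ref{eq_basic}), $\|g\cdot I-I\|^2\le\alpha n^m$.

The contraction $V=JI^*$ acts between two \emph{genuine} models, and $E(V)\le4\alpha n^m$ by (\ref{eq_product}). So (\ref{eq_gap}) gives $\|g\cdot V-V\|^2\le16\alpha n^m/\kappa$. As $J=VI$, we conclude that
$$\|g\cdot J-J\|\le\|g\cdot V-V\|+\|g\cdot I-I\|\le5\sqrt{\alpha n^m/\kappa}=\sqrt{n^m}.$$
This means that $z_g^m\ge\frac12$. Since $m$ is odd, $z_g\ge2^{-1/m}\ge1-\frac1m$. By (\ref{eq_traces}),
$$\|g\cdot j-j\|^2\le\frac{2n}{m}\le\frac{6tn}{\alpha}.\qedhere$$
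\end{proof}

\subsection{Averaging and rounding}

The next proposition needs no assumptions on $G$. It makes the energy of an embedding as small as we like, and the part of $X$ that has to be discarded has a bound independent of the desired precision.

\begin{prop}\label{prop_round}
Let $j\colon X\to Y$ be an embedding between two models, let $m\ge1$ be an integer, and assume that $\|g\cdot j-j\|^2\le b$ whenever $|g|\le m^3$. Then there is a contraction $w\colon X\to Y$ such that $w^*w$ is a projection and
$$|X|-\rk w\le16\,b,\qquad E(w)\le\frac{192\,|S|}{m}\,b .$$
\end{prop}
\begin{proof}
Put $k=m^3$. On the space of operators $X\to Y$ consider
$$\Delta=\frac1{4|S|}\sum_{s\in S}(2-s-s^{-1}).$$
Then $0\le\Delta\le1$ and $E(T)=4|S|\langle\Delta T,T\rangle$ for all $T$. Moreover, $(1-\Delta)^k=\sum_g\mu(g)g$ for a probability measure $\mu$ on words of length at most $k$. Let $T=(1-\Delta)^kj$. We have
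$$\|T-j\|^2\le b,\qquad\langle j-T,j\rangle=\frac12\sum_g\mu(g)\|g\cdot j-j\|^2\le\frac b2 .$$
For $\lambda\in[0,1]$ we have $1-(1-\lambda)^k=\lambda\sum_{i<k}(1-\lambda)^i\ge k\lambda(1-\lambda)^{2k}$. By the spectral theorem $k\langle\Delta T,T\rangle\le\langle j-T,j\rangle$, and so
\begin{equation}\label{eq_energyT}
E(T)\le\frac{2|S|\,b}{m^3}.
\end{equation}

It remains to round $T$, which is a convex combination of embeddings. We attach to $T$ a list of $|X|$ numbers in $[0,1]$, called its \emph{values}. In the case $HS$ they are the eigenvalues of $(T^*T)^{1/2}$. In the case $P$ they are the largest entries of the columns of $T$. In both cases the values $\sigma$ satisfy
$$\sum(1-\sigma)^2\le\|T-j\|^2\le b .$$
In the case $HS$ this is seen by evaluating $T-j$ on an orthonormal eigenbasis of $T^*T$, and in the case $P$ by looking at the entries in positions $(j(x),x)$. Hence at most $16b$ values are less than or equal to $\frac34$. Divide $(\frac12,\frac34]$ into $m$ intervals of equal length. One of them, say $(\theta,\theta+\frac1{4m}]$, contains at most $16b/m$ values.

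For a function $f$ on $[0,\infty)$ with $f(0)=0$, let $f[T]$ be obtained by applying $f$ to the singular values of $T$ in the case $HS$, and to the entries of $T$ in the case $P$. In both cases $f[g\cdot T]=g\cdot f[T]$. If $f$ is $K$-Lipschitz, then
\begin{equation}\label{eq_lip}
\|f[T]-f[T']\|\le K\|T-T'\| .
\end{equation}
This is obvious in the case $P$. In the case $HS$ extend $f$ to an odd function, and apply it to the self-adjoint operators
$$H=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad H'=\begin{pmatrix}0&T'^*\\T'&0\end{pmatrix}.$$
The off-diagonal blocks of $f(H)$ are $f[T]$ and its adjoint, and similarly for $H'$. If $Hu=\lambda u$ and $H'u'=\lambda'u'$, then $\langle(f(H)-f(H'))u,u'\rangle=(f(\lambda)-f(\lambda'))\langle u,u'\rangle$. Summing squares over two eigenbases gives (\ref{eq_lip}).

Let $f$ be equal to $0$ on $[0,\theta]$, equal to $1$ on $[\theta+\frac1{4m},\infty)$ and linear in between. By (\ref{eq_energyT}) and (\ref{eq_lip}),
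$$E(f[T])\le16m^2E(T)\le\frac{32|S|\,b}{m}.$$
Let $\chi$ be the indicator function of $(\theta,\infty)$ and put $w=\chi[T]$. In the case $HS$ this is a partial isometry. In the case $P$ the row and column sums of $T$ are at most $1$, so each row and each column has at most one entry greater than $\theta\ge\frac12$. Thus $w$ is a partial injection, and all such entries are values of $T$.

In both cases $\rk w$ is the number of values greater than $\theta$, so $|X|-\rk w\le16b$. By the choice of $\theta$ we have $\|w-f[T]\|^2\le16b/m$. Finally, (\ref{eq_basic}) gives
$$E(w)\le2E(f[T])+8|S|\,\|w-f[T]\|^2\le\frac{192|S|\,b}{m}.\qedhere$$
\end{proof}

\section{Stability with a linear rate}

\subsection{Splitting off a genuine model}

A partial isometry of small energy into a genuine model lets us discard its domain and keep only the complement.

\begin{prop}\label{prop_split}
Assume that $G$ has a $\CC$-gap. Let $\varphi$ be a model on $X$, let $\psi$ be a genuine model on $Y$, and let $w\colon X\to Y$ be a contraction such that $w^*w$ is a projection. Then there is a model $\varphi'$ on an object of size $|X|-\rk w$ such that, for every finite $R\subset N$,
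$$D(\varphi)\le2D(\varphi')+\frac{50}{\kappa}E(w),\qquad\df_R(\varphi')\le2\df_R(\varphi)+16\,\ell(R)E(w).$$
\end{prop}
\begin{proof}
The projections $p=1-w^*w$ and $q=ww^*$ have energy at most $4E(w)$. Let $i\colon X'\to X$ be the inclusion of the range of $p$, and let $\varphi'$ be the model on $X'$ given by Lemma~\ref{lem_restrict}. It satisfies the second inequality, and $E(i)\le8E(w)$.

Lemma~\ref{lem_invariant} gives an invariant subobject $Y'\subseteq Y$ whose projection satisfies $\|q-q'\|^2\le16E(w)/\kappa$. Let $\psi'$ be the genuine model on $Y'$, and consider
$$U=\begin{pmatrix}q'w\\ i^*\end{pmatrix}\colon X\to Y'\sqcup X' .$$
This is a contraction because $w^*w+ii^*=1$. We have $|X|=\Tr q+|X'|$ and $\|U\|^2=\Tr(qq')+|X'|$. Therefore
$$c(U)=\|q-q'\|^2+E(q'w)+E(i^*)\le\Bigl(\frac{16}\kappa+9\Bigr)E(w)\le\frac{25}{\kappa}E(w).$$
Now apply Lemma~\ref{lem_distance}(1) and the inequality $D(\psi'\sqcup\varphi')\le D(\varphi')$.
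\end{proof}

\subsection{The linear estimate}

\begin{theorem}\label{thm_linear}
Let $G$ be a finitely generated group with a $\CC$-gap. If $G$ is very flexibly $\CC$-stable, then it is flexibly $\CC$-stable with a linear rate.
\end{theorem}
\begin{proof}
We choose the constants in the following order. Let $B=150/\kappa$ and
$$\varepsilon=\frac1{1024\,|S|\,B}.$$
Take $C_0$ and $R_0$ from Corollary~\ref{cor_additive} for this $\varepsilon$. Put $C_1=50/\kappa+32\,C_0\,\ell(R_0)$ and choose an integer $m\ge1$ with $192\,|S|\,C_1/m\le32\varepsilon$. Finally, take $L$ and $R_1$ from Proposition~\ref{prop_bounded} for $k=m^3$, and put $R=R_0\cup R_1$.

Let $\varphi$ be any model and let $j$ be any embedding of it into a genuine model. By Proposition~\ref{prop_bounded}, the hypothesis of Proposition~\ref{prop_round} holds with
$$b=B\bigl(E(j)+L\df_R(\varphi)\bigr).$$
We obtain $w$ with $C_1E(w)\le32\varepsilon b$. Proposition~\ref{prop_split} then gives a model $\varphi'$ on an object of size at most $16b$. Applying Corollary~\ref{cor_additive} to $\varphi'$, we get
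\begin{align*}
D(\varphi)&\le32\varepsilon b+2C_0\df_{R_0}(\varphi')+\frac{50}{\kappa}E(w)\\
&\le32\varepsilon b+4C_0\df_R(\varphi)+C_1E(w)\\
&\le64\varepsilon b+4C_0\df_R(\varphi)=\frac{E(j)}{16|S|}+C_2\df_R(\varphi),
\end{align*}
where $C_2=4C_0+L/(16|S|)$. By Lemma~\ref{lem_distance}(2), the infimum of $E(j)$ over all choices of $j$ is at most $8|S|D(\varphi)$. Hence $D(\varphi)\le\frac12D(\varphi)+C_2\df_R(\varphi)$, that is,
$$D(\varphi)\le2C_2\df_R(\varphi).$$

If $\df_R(\varphi)>0$, Lemma~\ref{lem_distance}(2) gives an embedding into a genuine model with $c(j)\le24|S|C_2\df_R(\varphi)$, as Definition~\ref{def_linear} requires. If $\df_R(\varphi)=0$, there are embeddings into genuine models with arbitrarily small energy. For $r\in N$ we have $\|\varphi(r)-1\|^2=\|r\cdot j-j\|^2\le|r|^2E(j)$. So $\varphi$ is itself genuine, and we can take the identity embedding.
\end{proof}

\begin{remark}
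The last paragraph shows that $G$ has the same finite actions, or the same finite-dimensional unitary representations, as the finitely presented group $\langle S\mid R\rangle$.
\end{remark}

\subsection{Frobenius stability}

Frobenius stability \cite{DGLT} is stability with respect to the unnormalized norm $\|\cdot\|$, with no change of the dimension allowed.

\begin{theorem}\label{thm_frob}
Let $G$ be a finitely generated, very flexibly $HS$-stable group with property {\rm(T;FD)}. Then $G$ is Frobenius stable with a linear rate. That is, there are $C>0$ and a finite set $R\subset N$ such that for every unitary model $\varphi$ on $X$ with $\df_R(\varphi)<1/C$ there is a unitary representation $\psi$ of $G$ on $X$ with
$$\sum_{s\in S}\|\psi(s)-\varphi(s)\|^2\le C\df_R(\varphi).$$
\end{theorem}
\begin{proof}
Take $C$, $R$ and $j\colon X\to Y$ from Theorem~\ref{thm_linear}. The integer $|Y|-|X|$ is non-negative and less than $1$, so $j$ is unitary. Transport the genuine model from $Y$ to $X$ along $j$.
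\end{proof}

\section{From unitary matrices to permutations}

A permutation model is also a unitary model, with the same defect. A nearby unitary representation need not preserve any basis, and its image may be infinite. We show that it nevertheless permutes a finite family of clusters of lines. The argument is related in spirit to the results on uniform stability of Becker and Chapman \cite{BC}.

\begin{prop}\label{prop_clusters}
Assume that $G$ has an $HS$-gap with constant $\kappa$. Let $\varphi$ be a permutation model on a finite set $X$, let $\pi$ be a unitary representation of $G$ on a finite-dimensional space $Y$, and let $j\colon\ell^2(X)\to Y$ be an isometry. Then there are a finite $G$-set $Z$ and an injection $j'\colon X\to Z$ with
$$E(j')\le\frac{13000\,|S|}{\kappa}\,E(j).$$
\end{prop}
\begin{proof}
For $x\in X$ let $e_x$ be the rank one projection onto the line spanned by $jx$. These projections form an orthonormal family in the space $B(Y)$ of operators on $Y$. Let $K$ be the closure of $\pi(G)$. This compact group acts unitarily on $B(Y)$ by conjugation, and diagonally on $B(Y)\otimes B(Y)$. Consider
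$$\omega=\sum_{x\in X}e_x\otimes e_x,\qquad f_{s,x}=s\cdot e_x-e_{\varphi(s)x}.$$
Since $\|f_{s,x}\|\le2\|\pi(s)jx-j\varphi(s)x\|$, we have
\begin{equation}\label{eq_f}
\sum_{s,x}\|f_{s,x}\|^2\le4E(j).
\end{equation}
Furthermore,
$$s\cdot\omega-\omega=\sum_xf_{s,x}\otimes(s\cdot e_x)+\sum_xe_{\varphi(s)x}\otimes f_{s,x}.$$
By orthonormality, each of the two sums has squared norm $\sum_x\|f_{s,x}\|^2$. Hence $\sum_s\|s\cdot\omega-\omega\|^2\le16E(j)$. The gap now gives $\|u\cdot\omega-\omega\|^2\le64E(j)/\kappa$ for all $u\in K$.

For a rank one projection $e$ put $\rho(e)=\min_{y\in X}\|e-e_y\|$. The numbers $\langle e,e_y\rangle$ are non-negative and their sum is at most $1$. Therefore
$$\rho(e)^2=2-2\max_y\langle e,e_y\rangle\le2-2\sum_y\langle e,e_y\rangle^2 .$$
Summing this over $e=u\cdot e_x$, we obtain for every $u\in K$
\begin{equation}\label{eq_rho}
\sum_x\rho(u\cdot e_x)^2\le2|X|-2\langle u\cdot\omega,\omega\rangle=\|u\cdot\omega-\omega\|^2\le\frac{64}{\kappa}E(j).
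\end{equation}

Call $x$ \emph{good} if the set of $u\in K$ with $\rho(u\cdot e_x)\le\frac15$ has Haar probability greater than $\frac12$, and \emph{bad} otherwise. A bad point contributes at least $\frac1{50}$ to the integral of (\ref{eq_rho}) over $K$. So there are at most $3200E(j)/\kappa$ bad points.

Let $\Omega$ be the union of the orbits $K\cdot e_x$ over all good $x$, and let $e,e'\in\Omega$. By invariance of the Haar measure, each of the conditions $\rho(u\cdot e)\le\frac15$ and $\rho(u\cdot e')\le\frac15$ has probability greater than $\frac12$. So some $u$ satisfies both. Distinct projections $e_y$ are at distance $\sqrt2$, and hence
\begin{equation}\label{eq_dichotomy}
\|e-e'\|\le\tfrac25\qquad\text{or}\qquad\|e-e'\|\ge\sqrt2-\tfrac25>1 .
\end{equation}
It follows that $\|e-e'\|\le\frac25$ is a $K$-invariant equivalence relation on $\Omega$. It has finitely many classes, since $\Omega$ is a bounded subset of a finite-dimensional space and different classes are at distance greater than $1$.

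Let $Z$ be the disjoint union of the set of classes and the set of bad points, with $G$ acting trivially on the latter. Put $j'(x)=[e_x]$ for good $x$ and $j'(x)=x$ for bad $x$. This map is injective. If $x$ and $\varphi(s)x$ are good and $\|f_{s,x}\|\le1$, then (\ref{eq_dichotomy}) shows that $s\,j'(x)=j'(\varphi(s)x)$. By (\ref{eq_f}), the number of other pairs $(s,x)$ is at most
$$2|S|\cdot\frac{3200}{\kappa}E(j)+4E(j),$$
and $E(j')$ is at most twice this number.
\end{proof}

\begin{theorem}\label{thm_HSP}
Let $G$ be a finitely generated, very flexibly $HS$-stable group with property {\rm(T;FD)}. Then $G$ is flexibly $P$-stable with a linear rate.
\end{theorem}
\begin{proof}
Apply $HS$-stability to a permutation model of small defect, and then apply Proposition~\ref{prop_clusters}. This shows that $G$ is very flexibly $P$-stable. Since $G$ has property $(\tau)$, Theorem~\ref{thm_linear} applies.
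\end{proof}

\begin{exmp}
It is announced in \cite{SLn} that Dogon has proved flexible $HS$-stability of the Kazhdan group $Sp_{16}(\mathbb{Z})$. Granting this, Theorems~\ref{thm_linear}--\ref{thm_HSP} give a linear rate for this group in the Hilbert-Schmidt, Frobenius and Hamming metrics, with no further information about the proof.
\end{exmp}

\section{Further remarks and questions}

\subsection{Cosystolic expansion}

Let $G=\langle S\mid R\rangle$ be a finite presentation. A finite transitive $G$-set $X$ determines a connected cover of the presentation complex, with vertices $X$, edges $X\times S$ and $2$-cells $X\times R$. We consider cochains with coefficients in $\mathbb{F}_2$, and write $d$ for the coboundary map and $|\beta|$ for the size of the support of a cochain $\beta$. Property $(\tau)$ says that the $1$-skeleta of these covers are expanders. The next theorem gives the two remaining conditions in the definition of a cosystolic expander.

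\begin{theorem}\label{thm_cosyst}
Assume that $G=\langle S\mid R\rangle$ has property $(\tau)$ and is very flexibly $P$-stable. Then there is $C>0$ such that in every connected finite cover of the presentation complex:
\begin{enumerate}
\item for every $1$-cochain $\beta$ there is a $1$-cocycle $\zeta$ with $|\beta-\zeta|\le C|d\beta|$;
\item every $1$-cocycle $\zeta$ that is not a coboundary satisfies $|\zeta|\ge\frac\kappa4|X|$.
\end{enumerate}
\end{theorem}
\begin{proof}
A cochain $\beta$ defines a model on $\widetilde X=X\times\mathbb{F}_2$ by $\varphi_\beta(s)(x,a)=(sx,a+\beta(x,s))$, and $\df_R(\varphi_\beta)=4|d\beta|$. Theorem~\ref{thm_linear} gives an embedding $j$ of $\widetilde X$ into a finite $G$-set $Y$, with $E(j)$ bounded by a constant multiple of $|d\beta|$. We replace $Y$ by $Y\times X$ and $j(x,a)$ by $(j(x,a),x)$, which does not change $E(j)$. By Lemma~\ref{lem_invariant} there is an invariant set $W\subseteq Y\times X$ that differs from $j(\widetilde X)$ in at most $16E(j)/\kappa$ points.

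If $16E(j)/\kappa\ge|X|$, we take $\zeta=0$, since $|\beta|\le|S||X|$. Otherwise $|X|<|W|<3|X|$. By transitivity all fibres of $W\to X$ have the same size, which must be $2$. Choose a fibre-preserving bijection $\widetilde X\to W$ that agrees with $j$ on $j^{-1}(W)$. It turns the action on $W$ into $\varphi_\zeta$ for some cocycle $\zeta$. We have $\zeta(x,s)=\beta(x,s)$ whenever $(x,0)$ and $\varphi_\beta(s)(x,0)$ lie in $j^{-1}(W)$ and $j$ intertwines $s$ at $(x,0)$. So $|\beta-\zeta|\le(\frac12+32|S|/\kappa)E(j)$, which proves (1).

If a cocycle $\zeta$ is not a coboundary, then $\varphi_\zeta$ is a transitive genuine model. Definition~\ref{def_gap}, applied to the indicator function of $X\times\{0\}$, gives $\kappa|X|/2\le2|\zeta|$. This proves (2).
\end{proof}

\subsection{Groups without a spectral gap}

The groups $\mathbb{Z}^2$ and $F_2\times\mathbb{Z}$ from the introduction show that Theorem~\ref{thm_frob} and Theorem~\ref{thm_HSP} fail without the gap. The same is true of Theorem~\ref{thm_linear}.

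\begin{exmp}
The group $\mathbb{Z}^2$ is $HS$-stable \cite{Glebsky} and $P$-stable \cite{AP}. It is not flexibly $HS$-stable with a linear rate, because the proof of Theorem~\ref{thm_frob} would then make it Frobenius stable.

For permutations, consider the double cover of the $n\times n$ grid on the torus, branched over two squares that are as far apart as possible. In the resulting model the commutator of the generators moves only four points. Around one of the two squares there are $\lfloor n/4\rfloor$ disjoint concentric loops whose lifts do not close up. An embedding $j$ into a genuine action fails to be equivariant somewhere on each lift, so $E(j)\ge2\lfloor n/4\rfloor$.
\end{exmp}

\subsection{Open questions}

The proof of Theorem~\ref{thm_HSP} works in one direction only.

\begin{question}
Is every flexibly $P$-stable lattice in a simple Lie group with property {\rm(T)} flexibly $HS$-stable?
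\end{question}

Our results leave open the case $n=3$ of the question of Becker and Lubotzky \cite{BL} on the flexible stability of $SL_n(\mathbb{Z})$. By Theorems~\ref{thm_HSP} and~\ref{thm_cosyst}, a negative answer to the following question would settle it in both metrics.

\begin{question}
Are the connected finite covers of a presentation complex of $SL_3(\mathbb{Z})$ cosystolic expanders over $\mathbb{F}_2$?
\end{question}

\end{document}
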